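\documentclass[onecolumn,amsmath,amssymb,12pt,nofootinbib]{revtex4}
\usepackage{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}
\allowdisplaybreaks

\title{Unstable no-boundary anisotropies beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Tucci and Lehners found that a sum over regular complex four-spheres gives no-boundary fluctuations an inverse Gaussian weighting. Their result holds at quadratic order, which leaves open whether backreaction eventually halts the instability. We answer this question for general triaxial Bianchi IX boundaries, at finite size and for arbitrary anisotropy. The sum extends to an integral over the four-volume with an elementary action, and every geometry on its Lorentzian contour is regular. Throughout the classically allowed region this contour is equivalent to a single Lefschetz thimble. We prove an explicit inequality showing that every anisotropic boundary outweighs the round one. The weighting grows as the universe expands, and it has no other stationary point at fixed volume, so the instability does not saturate. For the opposite orientation, the same inequality establishes the nonlinear stability of the Hartle--Hawking saddle point in this model.
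\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Why was the early universe so nearly homogeneous and isotropic? A theory of initial conditions ought to answer this by assigning a larger amplitude to a round universe than to a deformed one. In the no-boundary and tunneling proposals \cite{HH,Vilenkin}, the amplitude of a three-geometry is a sum over compact four-geometries that have no other boundary. Whether round universes are preferred then becomes a matter of calculation.

Feldbrugge, Lehners and Turok carried out this calculation with a Lorentzian path integral and a cosmological constant $\Lambda>0$. They found a suppressed background, with weighting $e^{-12\pi^2/(\hbar\Lambda)}$, accompanied by fluctuations with an inverse Gaussian distribution \cite{FLT1,FLT2}. Di Tucci and Lehners \cite{DL} showed that singular off-shell geometries are not responsible. Building on work of Halliwell and Louko \cite{HL}, they summed only over complex four-spheres, added linear perturbations and recovered the same instability. Later work showed that modified initial conditions can give Gaussian fluctuations \cite{VY,Robin,Prescriptions}. In particular, Neumann or Robin conditions can select the Hartle--Hawking saddle points, whose action has the opposite sign.

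An inverse Gaussian favours precisely those configurations for which a quadratic approximation is least reliable. One would therefore like to know what the full Einstein equations do to it. The weighting might turn over and peak at a finite deformation, and the Hartle--Hawking weighting might likewise have further maxima. The Bianchi IX model, which contains the longest gravitational waves at arbitrary amplitude, is the natural place to find out.

Its biaxial truncation, with two equal scale factors, is well understood \cite{DLS,Damped,Inconsistencies,JHH,NUTs}. Triaxial saddle points have been studied numerically \cite{BFL,BHV,HJK}. At infinite volume they are related to Hitchin's self-dual Einstein metrics \cite{Hitchin}, whose action is bounded by Anderson's formula for the renormalised volume \cite{Anderson}. At finite volume, the closest earlier results come from the Chern--Simons state \cite{Kodama}, which was related to the no-boundary proposal by Louko \cite{Louko}. Graham and Paternoga \cite{GP} transformed this state to the metric representation and found that it has five saddle points, three of them always real. They identified tunneling and no-boundary wave functions among the resulting solutions, studied their asymptotics, and observed that the former fails their normalisability condition. More recently, Alexander and Blakey \cite{AB} analysed a thimble of this state to quadratic order in the shear.

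Here we will evaluate the sum over regular metrics for a general triaxial boundary, without expanding in the anisotropy or in the inverse size. In section \ref{sec:bgd} we replace the four-spheres of \cite{HL,DL} by self-dual Einstein metrics of arbitrary radius, and find their action in closed form. In section \ref{sec:contour} we show that one saddle point contributes, for every boundary in the classically allowed region. Section \ref{sec:perts} contains the main result, the inequality \eqref{eq:main}, together with a proof that the instability cannot saturate. In section \ref{sec:reg} we prove that the geometries being summed over exist and are regular. The inequality concerns every regular complex Bianchi IX saddle point on the four-ball, so it applies equally to other definitions of the path integral.

\section{Background}\label{sec:bgd}

We set $8\pi G=1$ and measure lengths in units of $\sqrt{3/\Lambda}$. A left-invariant metric on the three-sphere can always be diagonalised, and we fill it in with a four-metric
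\begin{equation}
ds^2=d\rho^2+\sum_i a_i(\rho)^2\sigma_i^2\,. \label{eq:metric}
\end{equation}
The left-invariant forms $\sigma_i$ are normalised so that $\sum\sigma_i^2$ is the unit sphere. The lapse is complex, so the proper time $\rho$ runs along a path in the complex plane, starting from the centre $\rho=0$. We call the metric \emph{regular} if near the centre each $a_i$ is an odd power series with leading term $\rho$, and if the $a_i$ are finite and non-zero on the rest of the path. Such a metric is smooth on the four-ball, since the forms $\rho^2\sigma_i$ have polynomial Cartesian components.

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and sums run over $i$. We define
\begin{equation}
V=a_1a_2a_3\,,\qquad E_i=a_ja_k\,,\qquad \Phi=\sum a_i^2\,,\qquad
\Gamma_i=\frac{\partial\Phi}{\partial E_i}=\frac{a_j^2+a_k^2-a_i^2}{a_ja_k}\,.
\end{equation}
The Einstein--Hilbert action, including its boundary term, gives the integrand
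\begin{equation}
e^{\ii S/\hbar}=e^{\mp\kappa\W}\,,\qquad \kappa=\frac{6\pi^2}{\hbar\Lambda}\,,\qquad
\W=\int d\rho\left[\sum a_i\left(\dot a_j\dot a_k+\Gamma_j\Gamma_k\right)-3V\right]. \label{eq:action}
\end{equation}
The two signs correspond to the two choices of $\sqrt g$. A hemisphere has $\W=2$. Thus $e^{-\kappa\W}$ is the tunneling orientation retained in \cite{DL}, while $e^{+\kappa\W}$ is that of Hartle and Hawking. Reversing the signs of two of the $a_i$, or of all three together with $\rho$, changes neither the metric nor $\W$. We use this freedom to make the boundary values of the $a_i$ positive.

The isotropic calculation simplifies in the variable $z=1+\dot a$. Its generalisation is the Ashtekar connection \cite{Ashtekar}, for which we write
\begin{equation}
z_i=\Gamma_i+\dot a_i\,,\qquad P=\sum z_i^2-z_1z_2z_3\,,\qquad F_i=\frac{\partial P}{\partial z_i}=2z_i-z_jz_k\,.
\end{equation}
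The identity $a_j\Gamma_k+a_k\Gamma_j=2a_i$ implies
\begin{equation}
\dot E_i=a_jz_k+a_kz_j-2a_i \label{eq:torsion}
\end{equation}
and $\sum a_iF_i=\sum a_i(\Gamma_j\Gamma_k-\dot a_j\dot a_k)$. The action therefore takes the first order form
\begin{equation}
\W=\int d\rho\left[\sum z_i\dot E_i+\sum a_iF_i-3V\right]-\Phi\,, \label{eq:first}
\end{equation}
with $\Phi$ evaluated on the boundary. Varying $z_i$ gives \eqref{eq:torsion}, which determines the $z_i$ uniquely.

The metrics summed in \cite{HL,DL} are spheres of arbitrary radius $r$, that is, regular Einstein metrics with an arbitrary cosmological constant $3\mu=3/r^2$. We keep this definition and drop isotropy. Replacing $3V$ by $3\mu V$ in \eqref{eq:first} and varying the lapse and the $E_i$, we obtain the equations obeyed by these metrics,
\begin{equation}
\sum\frac{F_i}{E_i}=3\mu\,,\qquad \dot z_i=-a_i\frac{F_i}{E_i}\,. \label{eq:einstein}
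\end{equation}

Regularity forces the solutions to be self-dual. To see this, write $F_i=(\mu+\psi_i)E_i$, so that $\sum\psi_i=0$. Differentiating and using \eqref{eq:torsion} and \eqref{eq:einstein} gives
\begin{equation}
E_i\dot\psi_i=z_ja_k(\psi_k-\psi_i)+z_ka_j(\psi_j-\psi_i)\,.
\end{equation}
Near the centre $z_i=2+O(\rho^2)$, so the $\psi_i$ are bounded and $\dot\psi_i=-6\psi_i/\rho+O(\rho)\psi$. The functions $\rho^6\psi_i$ thus obey a linear system with bounded coefficients and vanish at $\rho=0$. They must vanish identically, and we are left with
\begin{equation}
F_i=\mu E_i\,,\qquad \dot z_i=-\mu a_i\,. \label{eq:sd}
\end{equation}

Let $\nu=3\int V d\rho$, so that the Euclidean four-volume is $2\pi^2\nu/3$. From \eqref{eq:sd} we have $\dot P=-3\mu^2V$, and $P=4$ at the centre. Integrating the first term of \eqref{eq:first} by parts, we find
\begin{equation}
4-P=\mu^2\nu\,,\qquad \W=\sum z_iE_i-\Phi+(2\mu-1)\nu\,. \label{eq:Wz}
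\end{equation}
Here, and until section \ref{sec:reg}, all quantities refer to the boundary. Note that $\W$ is an off-shell action unless $\mu=1$.

For a given boundary, the conditions $F_i=\mu E_i$ leave one free parameter, which we take to be $\nu$. Define
\begin{equation}
R_i=\sqrt{E_i^2+4\nu}\,,\qquad c_i=\frac{E_iR_jR_k}{R_iE_jE_k}\,,\qquad\text{so that}\qquad c_jc_k=1+\frac{4\nu}{E_i^2}\,. \label{eq:c}
\end{equation}
The solution is
\begin{equation}
z_i=\frac{E_jE_k}{2\nu}(1+c_i)\,,\qquad \mu=-\frac{V^2}{4\nu^2}\left(2+\sum c_i-c_1c_2c_3\right). \label{eq:sol}
\end{equation}
Indeed, substitution with the help of the last relation in \eqref{eq:c} gives
\begin{equation}
F_i=\mu E_i\,,\qquad 4-z_i^2=\mu\frac{R_jR_k}{R_i}\,. \label{eq:zsq}
\end{equation}
The relation $4-P=\mu^2\nu$ then follows from the first of the two polynomial identities
\begin{equation}
F_i^2+4(4-P)=(4-z_j^2)(4-z_k^2)\,,\qquad F_jF_k+(4-z_i^2)F_i=2z_i(4-P)\,. \label{eq:ids}
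\end{equation}
Inserting \eqref{eq:sol} into \eqref{eq:Wz}, we arrive at
\begin{equation}
\W(\nu)=-\nu-\Phi+\frac{V^2+R_1R_2R_3}{2\nu}\,,\qquad \frac{d\W}{d\nu}=\mu-1\,. \label{eq:W}
\end{equation}
For three different $a_i$ this is a meromorphic function on an elliptic curve. For two equal $a_i$, the function $\W+\nu$ reproduces the unimodular action of Daughton, Louko and Sorkin \cite{DLS}. For a round boundary of radius $a$ we have $\nu=a^4(1+z)/z^2$ and
\begin{equation}
\W=a^2\left[z-1+\frac{4-a^2}{z}-\frac{a^2}{z^2}\right], \label{eq:round}
\end{equation}
which is the action of \cite{HL,DL}.

The variable $\nu$ comes with a natural Lorentzian contour, along which the Lorentzian four-volume is real and positive. We therefore define the sum over regular metrics as
\begin{equation}
G[a_1,a_2,a_3]=\int_0^\infty dT\,e^{-\kappa\W(-\ii T)}\,, \label{eq:G}
\end{equation}
with principal square roots in $R_i$. The integrand is bounded as $T\to0$, and $\RE\W\approx2\sqrt{2T}$ at large $T$, so the integral converges absolutely. For a round boundary the contour lies in the upper half $z$ plane. It comes in from infinity along $\RE z=1$ and approaches $z=0$ at an angle $\pi/4$. This is one of the two equivalent contours used for the tunneling orientation in \cite{DL}.

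\section{Saddle points and integration contour}\label{sec:contour}

By \eqref{eq:W}, the saddle points have $\mu=1$ and solve the true Einstein equations. They are determined by
\begin{equation}
2z_i-z_jz_k=E_i\,,\qquad \W=\sum z_iE_i-\Phi+4-P\,. \label{eq:saddle}
\end{equation}
These are also the saddle point equations of the Chern--Simons state \cite{GP}. Our derivation shows that every regular Einstein metric of the form \eqref{eq:metric} satisfies them. Real solutions have a real action and give no oscillating contribution. We thus define the \emph{classical region} as the set of boundaries for which \eqref{eq:saddle} has a non-real solution. For round boundaries this is the range $a>1$ considered in \cite{DL}.

To describe the non-real solutions, write $z_i=x_i+\ii y_i$. Then
\begin{equation}
2y_i=x_jy_k+x_ky_j\,,\qquad E_i=2x_i-x_jx_k+y_jy_k\,. \label{eq:reim}
\end{equation}
None of the $y_i$ can vanish. If $y_3=0$, say, the first set of equations requires $x_3=2\epsilon$, $y_1=\epsilon y_2$ and $x_1=-\epsilon x_2$ with $\epsilon=\pm1$. This leads to $E_1E_2E_3=-16x_2^2(4+x_2^2+y_2^2)\le0$, which is impossible. We can therefore solve for the $x_i$. With
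\begin{equation}
u_i=y_j^2+y_k^2-y_i^2\,,\qquad J=y_1y_2y_3\,,
\end{equation}
the result is
\begin{equation}
x_i=\frac{u_i}{y_jy_k}\,,\qquad Jy_iE_i=J^2+u_i(u_j+u_k)-u_ju_k\,. \label{eq:xy}
\end{equation}
Since $u_j+u_k=2y_i^2$, at most one $u_i$ is non-positive. When working with these variables we label the axes so that $|y_3|$ is largest, and hence $u_1,u_2>0$.

The three $y_i$ have the same sign. Otherwise we could make them all positive by reversing two of the $z_i$, and conjugating if necessary, at the price of making two of the $E_i$ negative. But for positive $y_i$, Eq.~\eqref{eq:xy} allows at most one negative $E_i$. If $u_3\ge0$, the sum of any two of the right hand sides is positive, while if $u_3<0$ the first two are separately positive. From now on we select the solution with all $y_i>0$.

This solution is unique. With $E_\pm=(E_1\pm E_2)/2$, the first two saddle point equations give $z_1\pm z_2=2E_\pm/(2\mp z_3)$, and the third becomes the quintic of \cite{GP},
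\begin{equation}
g(z_3)\equiv(2+z_3)^2\left[E_3-2z_3+\frac{E_+^2}{(2-z_3)^2}\right]=E_-^2\,.
\end{equation}
We have $g(-\infty)=g(2)=+\infty$, $g(-2)=0$ and $g(+\infty)=-\infty$, so there are at least three real roots, counted with multiplicity. Hence there is at most one non-real pair, and its roots are simple. It follows that the classical region is open and that the solution depends analytically on the boundary.

The classical region is also large. There is exactly one root with $z_3>2$, because $(g-E_-^2)/(2+z_3)^2$ is strictly decreasing there. For $z_3<2$, the arithmetic-geometric mean inequality gives
\begin{equation}
\frac{g'(z_3)}{2(2+z_3)}=E_3-8+3(2-z_3)+\frac{4E_+^2}{(2-z_3)^3}\ge E_3-8+4\sqrt{E_1+E_2}\,.
\end{equation}
If the right hand side is positive, there are exactly two further real roots. The classical region thus contains every boundary with $a_3(a_1+a_2)\ge4$ for some labelling of the axes.

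Next we locate the solution on the Riemann surface of $\W$. Its volume is $\nu_*=4-P$, and we denote its action by $\W_*$. Equations \eqref{eq:reim} and \eqref{eq:xy} give
\begin{equation}
\IM\W_*=2J>0\,,\qquad \IM\nu_*=2J-\sum y_iE_i=-\frac{2u_1u_2}{J}-y_3E_3<0\,. \label{eq:im}
\end{equation}
Let $m_i=\sqrt{4-z_i^2}$ with $\RE m_i>0$. By \eqref{eq:ids}, $(m_jm_k)^2=E_i^2+4\nu_*$ lies in the lower half plane, so $\arg(m_jm_k)$ lies in $(-\pi/2,0)$ or in $(\pi/2,\pi)$. The second option would require both $x_j$ and $x_k$ to be negative, which is excluded. Therefore $m_jm_k$ is the principal root $R_i$, and the second identity in \eqref{eq:ids} turns into \eqref{eq:sol}. So $\nu_*$ is a saddle point on the same sheet as the contour, in the lower half plane.

We can now determine its thimble without solving the flow equations. Order the $E_i$ as $E_{\min}\le E_{\rm mid}\le E_{\max}$. Let $D$ consist of the lower half plane, the real interval $(-E_{\rm mid}^2/4,-E_{\min}^2/4)$, and the upper half plane reached through this interval. If the interval is empty, $D$ is just the lower half plane. This domain is simply connected and $\W$ is holomorphic on it. In its upper half, $R_1R_2R_3$ is minus the product of the principal roots. Three properties of $\W$ are needed.

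First, $\IM\W\le0$ on the boundary of $D$, except at the pole $\W\approx V^2/\nu$ that is met when approaching $\nu=0$ from below. This is because $R_1R_2R_3$ is real on the boundary for $\nu>-E_{\max}^2/4$. For $\nu<-E_{\max}^2/4$ it equals $\ii|R_1R_2R_3|$ on both sides, and is divided by the negative number $2\nu$.

Second, at large $|\nu|$,
\begin{equation}
\W=-\nu\pm4\sqrt\nu-\Phi+O(|\nu|^{-1/2})\,, \label{eq:large}
\end{equation}
with the plus sign in the lower half plane and the minus sign in the upper one. In the upper half plane we therefore have $\IM\W\le o(1)$.

Third, $\nu_*$ is the only stationary point in $D$ with $\IM\W>0$, by the uniqueness shown above.

The lines of steepest descent from $\nu_*$ are the curves $\W=\W_*+s$ with $s>0$. Since $\IM\W=2J>0$ along them, they can neither leave $D$ nor meet another saddle point. They continue to $s=\infty$, where they must approach either $\nu=0$ or $\nu=\infty$ from within the lower half plane. Near each of these two ends $\W$ is one-to-one, as the first is a simple pole and $d\W/d\nu\to-1$ at the second. Each end can therefore receive only one line. Since at least two lines leave any saddle point, there are exactly two. The saddle point is non-degenerate, and its thimble runs from $0$ to $\infty$ inside $D$.

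The thimble reaches $\nu=0$ with $\arg\nu\to0$, and infinity with $\arg\nu\to-\pi$. On the small arc joining it to the contour of \eqref{eq:G}, $\RE\W$ is bounded below. On the large arc, \eqref{eq:large} shows that $\RE\W$ exceeds a positive multiple of $|\nu|^{1/2}$. Neither arc contributes, so by Cauchy's theorem $G$ equals the integral along this single thimble. In particular, no Stokes phenomenon affects $G$ anywhere in the classical region. For any fixed boundary in that region, Laplace's method gives
\begin{equation}
G=C\,\kappa^{-1/2}\,e^{-\kappa(W+2\ii J)}\left[1+O(\hbar)\right],\qquad W\equiv\RE\W_*\,, \label{eq:Gsaddle}
\end{equation}
where $|C|^2=2\pi/|\W''(\nu_*)|$. The choice of measure in \eqref{eq:G} is not important. A factor that is holomorphic in $D$, polynomially bounded and non-zero at $\nu_*$ changes only $C$.

As an aside, the triaxial model explains the spurious saddle point at $z=-2$ found in \cite{HL,DL}. When the $a_i$ are distinct, the branch points $R_i=0$ are not stationary, and every saddle point solves the Einstein equations. When the boundary is round, the three branch points merge at $z=-2$ and create a stationary point of \eqref{eq:round}, with action $a^4/4-5a^2$. This is exactly the action of the three real solutions of \eqref{eq:saddle} given by the permutations of $(-2,-2,2+a^2/2)$. The spurious saddle point thus carries the action of three true solutions with an anisotropic interior.

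\section{Perturbations to all orders}\label{sec:perts}

It remains to find out how the weighting $e^{-\kappa W}$ depends on the boundary. Consider the symmetric matrix $\mathcal Q$ defined by
\begin{equation}
b^T\mathcal Q\,b=\sum b_i^2-\sum x_ib_jb_k\,.
\end{equation}
The first equation in \eqref{eq:reim} states that $\mathcal Qy=0$. The determinant of $\mathcal Q$ therefore vanishes,
\begin{equation}
\sum x_i^2+x_1x_2x_3=4\,. \label{eq:cayley}
\end{equation}
Moreover $\sum x_iy_jy_k=\sum u_i=\sum y_i^2$, so that $\RE P(z)=P(x)=4-2x_1x_2x_3$. The real part of \eqref{eq:saddle} then gives the exact formula
\begin{equation}
W=2x_1x_2x_3-Q\,,\qquad Q\equiv a^T\mathcal Q\,a=\Phi-\sum x_iE_i\,. \label{eq:Wexact}
\end{equation}
For a round boundary $x_i=1$, $Q=0$ and $W=2$. We will show that both terms decrease when the boundary is deformed.

The matrix $\mathcal Q$ can be indefinite, so the sign of $Q$ is not obvious. Setting $r_i=a_i/y_i$, $\delta_1=r_3-r_2$ and $\delta_2=r_3-r_1$, we have
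\begin{equation}
Q=\frac12\sum u_i(r_j-r_k)^2=y_2^2\delta_1^2+y_1^2\delta_2^2-u_3\delta_1\delta_2\,. \label{eq:Q}
\end{equation}
The left hand side of the second equation in \eqref{eq:xy} is $J^2r_jr_k$. Taking differences of these equations gives
\begin{equation}
J^2r_1\delta_1=4u_1(y_3^2-y_2^2)\,,\qquad J^2r_2\delta_2=4u_2(y_3^2-y_1^2)\,. \label{eq:delta}
\end{equation}
If $u_3<0$, both $\delta_1$ and $\delta_2$ are positive, and the second form of \eqref{eq:Q} shows that $Q>0$. If $u_3\ge0$, the first form shows that $Q\ge0$, with equality only if all $r_i$ agree. By \eqref{eq:delta} the $y_i$ then agree too, and so do the $a_i$. Thus
\begin{equation}
Q>0\quad\text{unless the boundary is round.} \label{eq:Qpos}
\end{equation}

To obtain a quantitative bound, let $\gamma$ be the angle between the vectors $(a_1,a_2,a_3)$ and $(1,1,1)$, so that
\begin{equation}
\sin^2\gamma=\frac{1}{3\Phi}\sum(a_j-a_k)^2\,.
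\end{equation}
We claim that $2-W\ge\frac65\sin^2\gamma$. If $u_3<0$, then $x_1x_2x_3<0$ and hence $W<0$, which proves the claim.

Suppose instead that $u_3\ge0$, so that all $x_i\ge0$. The two eigenvalues of $\mathcal Q$ on the plane orthogonal to $y$ have sum $3$. By \eqref{eq:cayley}, their product is $3-\frac14\sum x_i^2=2+\frac14x_1x_2x_3\ge2$. Both are therefore at least $1$, and
\begin{equation}
b^T\mathcal Q\,b\ge|b|^2\sin^2\angle(b,y) \label{eq:gap}
\end{equation}
for every real vector $b$. Let $\alpha$ be the angle between $y$ and $(1,1,1)$, and $\alpha'$ the angle between $y$ and $a$. Choosing $b=(1,1,1)$ gives $\frac13\sum x_i\le\cos^2\alpha$, and so
\begin{equation}
x_1x_2x_3\le\left(\tfrac13\sum x_i\right)^3\le\cos^2\alpha\,.
\end{equation}
Choosing $b=a$ gives $Q\ge\Phi\sin^2\alpha'$. Here $\Phi>3$, because \eqref{eq:reim} and \eqref{eq:cayley} imply
\begin{equation}
\Phi-Q=\sum x_iE_i=8-5x_1x_2x_3+\sum y_i^2>3\,.
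\end{equation}
Using the Cauchy--Schwarz inequality and $\sin\gamma\le\sin\alpha+\sin\alpha'$, we conclude that
\begin{equation}
2-W\ge2\sin^2\alpha+3\sin^2\alpha'\ge\tfrac65(\sin\alpha+\sin\alpha')^2\ge\tfrac65\sin^2\gamma\,,
\end{equation}
as claimed.

Combined with \eqref{eq:Gsaddle}, this yields the central result of the paper. For every boundary in the classical region,
\begin{equation}
\boxed{\;\lim_{\hbar\to0}\hbar\ln|G|=-\frac{6\pi^2}{\Lambda}W\;\ge\;-\frac{12\pi^2}{\Lambda}+\frac{12\pi^2}{5\Lambda}\,\frac{(a_1-a_2)^2+(a_2-a_3)^2+(a_3-a_1)^2}{a_1^2+a_2^2+a_3^2}\;} \label{eq:main}
\end{equation}
with equality for round boundaries. Every anisotropic universe is exponentially favoured over the isotropic one, with backreaction fully included. The inequality for $W$ made no use of the contour. Any prescription that selects the same saddle point with the Hartle--Hawking orientation gives the weighting $e^{+\kappa W}$, for which the round sphere is the unique maximum in the classical region.

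Could the tunneling weighting nevertheless have a local maximum at some finite anisotropy? The action in \eqref{eq:saddle} is stationary with respect to the $z_i$, so
\begin{equation}
d\W_*=\sum(z_i-\Gamma_i)\,dE_i=\sum\dot a_i\,dE_i\,. \label{eq:HJ}
\end{equation}
Suppose that $W$ is stationary at fixed volume, that is, at fixed $E_1E_2E_3$. Then $E_i\RE\dot a_i=\lambda$ for all $i$, and summing over $i$ gives $3\lambda=-Q$. The constraint in \eqref{eq:einstein} requires $\sum a_i\dot a_j\dot a_k$ to be real on the boundary. As $\RE\dot a_i=\lambda a_i/V$ and $\IM\dot a_i=y_i$, this means that
\begin{equation}
\frac{2\lambda}{V}\sum y_iE_i=0\,.
\end{equation}
Hence $\lambda=0$ and $Q=0$, and by \eqref{eq:Qpos} the boundary is round. There is no other stationary point in the classical region, so the instability cannot come to rest at any finite deformation.

Expansion makes the instability stronger. Under a rescaling $E_i\to\ell E_i$, Eq.~\eqref{eq:HJ} gives
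\begin{equation}
\ell\frac{dW}{d\ell}=-Q\,,\qquad \ell\frac{d(2J)}{d\ell}=\sum y_iE_i>0\,.
\end{equation}
The roots of the quintic stay bounded at finite $\ell$, and $J$ increases. The solution therefore cannot become real, and a boundary remains in the classical region as it is scaled up. For every non-round shape, $W$ strictly decreases along the way. At large size, the implicit function theorem applied to \eqref{eq:xy} gives $y_i=a_i[1+O(\ell^{-1})]$. Then $x_i\to\Gamma_i$ and $Q=O(\ell^{-1})$, so that $W$ decreases to the limit
\begin{equation}
W_\infty=2\Gamma_1\Gamma_2\Gamma_3=2\prod_i\frac{a_j^2+a_k^2-a_i^2}{a_i^2}\,. \label{eq:late}
\end{equation}
The tunneling suppression thus turns into an enhancement at large size precisely when one $a_i^2$ exceeds the sum of the other two. For all other shapes $W$ stays positive at every size in the classical region.

Finally, let us make contact with earlier calculations. For $a_1=a_2=a$, take $y_1=y_2$ and $y_3=\chi y_1$. Equations \eqref{eq:xy} and \eqref{eq:Wexact} become
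\begin{equation}
y_1^2=a^2-4+3\chi^2\,,\qquad aa_3=\chi(a^2+4\chi^2-4)\,,\qquad W=2-2(\chi^2-1)^2\left(1+\frac{8\chi^2}{a^2}\right). \label{eq:biaxial}
\end{equation}
Sending $a\to0$ at fixed volume $a^2a_3$ gives $\chi\to\infty$ and $W\to-\infty$. The weighting is therefore unbounded at every volume, in line with the lack of normalisability noted in \cite{GP}.

For small deformations $a_i=ae^{\beta_i}$ with $\sum\beta_i=0$ and $a>1$, permutation symmetry makes the quadratic term proportional to $\sum\beta_i^2$. Expanding \eqref{eq:biaxial} around $\chi=1$ fixes the coefficient,
\begin{equation}
W=2-\frac{12a^2}{a^2+8}\sum\beta_i^2+O(\beta^3)\,.
\end{equation}
For a mode of wavenumber $n$ and amplitude $\phi$, the corresponding term in \cite{DL} is the real part of $a^2(n^2-1)\phi^2/[2(z+n-1)]$ at $z=1+\ii\sqrt{a^2-1}$. The two expressions agree for $n=3$ and $\phi^2=\sum\beta_i^2$.

\section{Regularity}\label{sec:reg}

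So far we have used only algebraic conditions on the boundary. We still have to show that the values \eqref{eq:sol} belong to regular geometries, both at the saddle point and for every $\nu=-\ii T$. In this section $z_i$ and $a_i$ vary through the interior again.

For $\mu\ne0$, Eq.~\eqref{eq:sd} implies
\begin{equation}
F_1\,dz_1=F_2\,dz_2=F_3\,dz_3\,. \label{eq:flow}
\end{equation}
Conversely, given a solution of \eqref{eq:flow}, define $E_i=F_i/\mu$, $V^2=E_1E_2E_3$, $a_i=V/E_i$ and $d\rho=-dz_i/(\mu a_i)$. Differentiating $F_i=\mu E_i$ gives \eqref{eq:torsion}, so we obtain a solution of \eqref{eq:einstein}. Suppose that, up to reversing two signs, the solution passes through a point where
\begin{equation}
z_i=2-s+O(s^2) \label{eq:nut}
\end{equation}
in a local holomorphic parameter $s$. Then $a_i^2$ and $\rho^2$ are holomorphic in $s$, with the common leading term $2s/\mu$. This is a regular centre. The zeros and poles of the $a_i$ and of the lapse are isolated in the solutions below, so a path from the centre to the boundary can be chosen to avoid them. Our task is therefore to show that the solution through the given boundary values contains a point of the form \eqref{eq:nut}.

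If two of the $E_i$ are equal, say $E_1=E_2$, then $z_1=z_2$. With $s=2-z_3$, the general solution of \eqref{eq:flow} is $z_1^2=4-4s+C's^2$. The boundary has $s\ne0$, since $F_1=z_1s$, and it fixes the constant $C'$. The point $s=0$ is the required centre. The same argument applies to the three real solutions mentioned at the end of section \ref{sec:contour}.

If the $E_i$ are distinct, so are the $z_i^2$, by \eqref{eq:zsq}. Equation \eqref{eq:flow} is then solved by the elliptic functions that describe self-dual Bianchi IX metrics \cite{Tod,Hitchin,BK}, see also \cite{Brezhnev}. We derive this known solution in the form that we need. Let $\wp$ be the Weierstrass function with periods $1$ and $\tau$, and let $e_i$ be its values at the half periods. Let $w_i=\sqrt{\wp-e_i}$ be the meromorphic roots with residue $1$ at the origin, so that $\wp'=-2w_1w_2w_3$. The function $L(v)=\partial_v\ln\vartheta_1(\pi v|\tau)$ satisfies $L'=-\wp-\eta(\tau)$, where $\eta$ is independent of $v$. The heat equation for $\vartheta_1$ implies $4\pi\ii\,\partial_\tau L=L''+2LL'$. For complex constants $p$ and $q$, set
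\begin{equation}
v=p+q\tau\,,\qquad Z=L(v)+2\pi\ii q\,,\qquad z_i=\frac{2w_i(v)}{Z}\,. \label{eq:hitchin}
\end{equation}
With $\mathcal D=4\pi\ii\,d/d\tau$ at fixed $p$ and $q$, the equation for $L$ and its $v$ derivative give
\begin{equation}
\mathcal DZ=-\wp'-2Z(\wp+\eta)\,,\qquad \mathcal D(\wp+\eta)=\wp''-2(\wp+\eta)^2+2Z\wp'\,.
\end{equation}
We subtract from the second equation its value at a half period, where $Z=0$, and use the fact that $\wp''-6\wp^2$ is independent of $v$. This gives $\mathcal Dw_i=2w_i(\wp+e_i-\eta)-2Zw_jw_k$. Since $2\wp+e_i=w_j^2+w_k^2$, it follows that
\begin{equation}
\mathcal Dz_i=-\tfrac14Z^2F_jF_k\,.
\end{equation}
Hence \eqref{eq:hitchin} solves \eqref{eq:flow} on the whole upper half $\tau$ plane.

Any boundary values with distinct $z_i^2$ can be matched. There is a lattice with $e_i=\frac14Z_0^2(\frac13\sum_l z_l^2-z_i^2)$, and we can choose the constant $Z_0\ne0$ so that its periods are $1$ and $\tau_0$. Next we choose $v$ with $w_i(v)=Z_0z_i/2$, adjusting the signs by shifting $v$ by periods and reversing it. The condition $Z=Z_0$ then fixes $q$, and $p=v-q\tau_0$.

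A centre occurs when $v$ crosses a lattice point $m+n\tau$. With $\varepsilon=v-m-n\tau$ we have $Z=1/\varepsilon+2\pi\ii(q-n)+O(\varepsilon)$ and $w_i=\pm1/\varepsilon+O(\varepsilon)$, with an even number of minus signs. This is of the form \eqref{eq:nut}. The crossing takes place at $\tau=-(p-m)/(q-n)$, which lies in the upper half plane if
\begin{equation}
\IM(p\bar q)-n\IM p+m\IM q<0\,.
\end{equation}
Suitable integers $m$ and $n$ exist unless $p$ and $q$ are both real.

We exclude this case by a convexity argument of Gauss--Lucas type. Assume that the $z_i$ are non-zero, and that $p$ and $q$ are real. Then
\begin{equation}
h(v')=\ln\left|e^{4\pi\ii qv'}\,\frac{\vartheta_1(\pi(v'+v))}{\vartheta_1(\pi(v'-v))}\right|
\end{equation}
is doubly periodic in $v'$, with only logarithmic singularities. Its derivative therefore averages to zero over the torus. The addition formula for the Weierstrass zeta function gives
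\begin{equation}
\frac{\partial h}{\partial v'}=Z(1-\xi)\,,\qquad \xi=\frac{w_1(v)w_2(v)w_3(v)}{Z\,[\wp(v)-\wp(v')]}\,,
\end{equation}
so the average of $\xi$ is $1$. The map $v'\mapsto\xi$ is a double cover, branched over $0$ and the three points $b_i=z_jz_k/(2z_i)$. Thus $\xi=1$ is the centre of mass of the density
\begin{equation}
\frac{d^2\xi}{|\xi(\xi-b_1)(\xi-b_2)(\xi-b_3)|}\,.
\end{equation}
Now suppose that some line through $\xi=1$ has all four branch points strictly on one side. The density at any point on that side exceeds the density at its mirror image, so the centre of mass cannot lie on the line, which is a contradiction. Since $1-b_i=\mu E_i/(2z_i)$, we have obtained a simple criterion. \emph{A regular geometry exists whenever $\mu$ and the three numbers $z_i/E_i$ lie in a common open half plane bounded by a line through the origin.}

At the saddle point $\mu=1$ and $\IM z_i>0$, so the criterion holds. On the contour $\nu=-\ii T$, label the axes so that $E_1\le E_2\le E_3$. The angles $\theta_i=-\arg R_i$ then obey $\pi/4>\theta_1\ge\theta_2\ge\theta_3>0$, and $\arg c_i=\theta_i-\theta_j-\theta_k$. Up to positive factors, \eqref{eq:sol} gives
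\begin{equation}
-\ii\,\frac{z_i}{E_i}\propto1+c_i\,,\qquad -\ii\mu\propto-\ii(2+c_2+c_3)+\frac{4T}{E_1^2}\,c_1\,.
\end{equation}
Every term on the right has an argument between $\arg c_3-\pi/2$ and $\max(0,\arg c_1)$. The length of this interval is the larger of $\pi/2+\theta_1+\theta_2-\theta_3$ and $\pi/2+2(\theta_1-\theta_3)$, and both are less than $\pi$. Hence $\mu$ and the $z_i$ are non-zero, and the criterion holds for all $T>0$. This completes the proof that \eqref{eq:G} is a sum over regular metrics with a regular saddle point. Different choices of centre and path may give different geometries, but by \eqref{eq:Wz} they all have the same action.

\section{Discussion}

The purpose of a no-boundary amplitude is to compare possible universes, and an approximation valid only near the round sphere cannot say which of them is preferred. For homogeneous anisotropies we have made this comparison exactly in the amplitude of the deformation. The sum over regular metrics remains a single ordinary integral, the same saddle point stays relevant for all shapes, and its weighting is smallest for the round sphere. Backreaction changes the functional form of the inverse Gaussian found in \cite{DL}, but it never reverses its sign or produces a preferred deformation. By the same token, the Gaussian peak of the Hartle--Hawking saddle point is its only maximum in the classical region.

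The scope of these statements should be kept in mind. The integral \eqref{eq:G}, like those of \cite{HL,DL}, is defined as a restricted sum, and we have not derived it from an integral over real Lorentzian metrics. Its geometries are complex even though their Lorentzian four-volume is real. This is why it can be exponentially large, which would be impossible for an integral of a pure phase \cite{FLT1}. We have not included other topologies, such as the Taub-bolt geometries of \cite{JHH,NUTs}. Nor have we imposed the allowability criterion of \cite{KS,Witten}, which excludes some strongly squashed saddle points \cite{HJK}. Such a restriction would reduce the set of boundaries under consideration, without affecting the inequality on those that remain.

Inhomogeneous modes are treated in \cite{DL} at quadratic order around the round sphere, and our results do not extend that part of the analysis. It would be interesting to know whether their weighting keeps its sign on the anisotropic backgrounds constructed here. More ambitiously, one may ask whether a decomposition like \eqref{eq:Wexact} exists for boundaries without any symmetry.

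\end{document}
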